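# Approximating Matching Interdiction in General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matching interdiction asks for a set of edges, within a given budget, whose removal makes the maximum weight of a matching as small as possible. We determine the approximability of its cardinality version in general graphs. For unit edge weights and arbitrary interdiction costs we give a deterministic $(3/2+\varepsilon)$-approximation that never exceeds the budget. The previous ratio was 4. Conversely, a ratio below $3/2$, even on simple graphs with unit weights and unit costs, would give a ratio below 2 for vertex cover. Hence $3/2$ is optimal under the Unique Games Conjecture, and there is no approximation scheme unless P = NP. The same rounding method gives a 3-approximation for arbitrary edge weights.

## 1 Introduction

We study how far an adversary with a limited budget can reduce the maximum matching of a graph by deleting edges. Zenklusen [17] introduced this problem as a measure of the robustness of matchings. He proved that it is strongly NP-complete even with unit weights and unit costs, solved it in pseudo-polynomial time on graphs of bounded treewidth, and asked for approximation algorithms and strong formulations.

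The journal version of [17] gives a 4-approximation for unit weights, which to our knowledge is the best published ratio. Dinitz and Gupta [4] obtained a constant ratio for arbitrary weights, and Pan and Schild [15] studied planar graphs. Chestnut and Zenklusen [3], building on Burch et al. [2], gave pseudo-approximations for a class of interdiction problems; these may exceed the budget. They also noted that matching interdiction was not known to be APX-hard. On bipartite graphs the unit weight problem is equivalent to partial vertex cover (cf. [8]), and the Lagrangian framework of Könemann, Parekh and Segev [11] gives the ratio $4/3+\varepsilon$. This equivalence fails in general graphs.

We first show that an $\alpha$-approximation for matching interdiction with unit weights and unit costs yields a $(2\alpha-1+\varepsilon)$-approximation for vertex cover. This rules out every ratio below $3/2$ under the Unique Games Conjecture. By the hardness of vertex cover announced in the recent preprint [14], the assumption P ≠ NP would suffice.

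Our main result is an algorithm with ratio $3/2+\varepsilon$ for unit weights and arbitrary costs. It rounds the natural linear relaxation, and shows that this relaxation has asymptotic integrality gap exactly $3/2$. The rounding has to overcome three separate losses.

- Replacing the odd sets of Edmonds' dual by values on the vertices loses a factor $3/2$.
- The relaxation may pay for only half of an edge, and repairing this loses another factor $3/2$.
- Meeting the budget exactly loses a factor $4/3$ if Lagrangian relaxation is used as a black box [11, 12].

We show that a single factor $3/2$ pays for all three. For this we charge each vertex a concave function of its dual value, dissolve the odd sets by local random choices, and round what remains with a case analysis on five classes of vertices. We use three standard tools: half-integrality of vertex covers [13], mixing two solutions to meet one constraint [7], and pipage rounding [1].

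For arbitrary weights the method gives the ratio 3. We do not claim that this second ratio is optimal.

Section 2 fixes notation and introduces the relaxation. Section 3 contains the lower bounds. The algorithm for unit weights is developed in Section 4 and adapted to arbitrary weights in Section 5.

## 2 Definitions and Notations

Graphs are undirected and loopless, and may have parallel edges. We write $uv$ for an edge with ends $u$ and $v$. An *odd set* is a set of vertices of odd cardinality at least 3. A family of sets is *laminar* if any two of its members are disjoint or nested.

### 2.1 Matching interdiction

An instance consists of a graph $G=(V,E)$, positive integer weights $w$ and nonnegative integer interdiction costs $c$ on the edges, and a budget $B$. We denote the maximum weight of a matching by $\nu(G,w)$, or simply by $\nu(G)$. A set $U\subseteq E$ with $c(U)\le B$ is an *interdiction set*, and $\nu_B$ is the minimum of $\nu(G-U)$ over all interdiction sets.

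Put $T=c(E)-B$. Then $U$ is an interdiction set exactly if the remaining edges have total cost at least $T$. We assume $T>0$, since otherwise all edges can be removed.

A vector $y\in\mathbb R_{\ge0}^V$ *covers* the edge $uv$ if $y_u+y_v\ge w(uv)$. If the edges covered by $y$ have total cost at least $T$, then the uncovered edges form an interdiction set $U$ with

$$\nu(G-U)\le\sum_{v\in V}y_v. \tag{1}$$

### 2.2 Odd sets and the linear relaxation

Given values $z_S$ on odd sets, let $z(e)$ be the sum of $z_S$ over the sets containing both ends of $e$. We use the following form of matching duality (see [6] and [16, Chapters 24–26]).

**Theorem 1 (Edmonds).** *For $\varphi\in\mathbb Q_{\ge0}^E$, the value $\nu(G,\varphi)$ is the minimum of*

$$\sum_{v\in V}x_v+\sum_S \frac{|S|-1}{2}\,z_S \tag{2}$$

*over all $x,z\ge0$ with $x_u+x_v+z(uv)\ge\varphi(uv)$ for every edge $uv$. A minimizer in which the support of $z$ is laminar can be computed in polynomial time. If $\varphi$ is a $0/1$ vector, there is a $0/1$ minimizer.*

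For unit weights we consider the relaxation, of the type used in [2, 3],

$$\mathrm{LP}=\min\Big\{\nu(G,\varphi)\ \Big|\ \varphi\in[0,1]^E,\ \sum_{e\in E}c(e)\varphi(e)\ge T\Big\}.$$

The indicator vector of the edges left by an optimal interdiction set is feasible, so $\mathrm{LP}\le\nu_B$. The ellipsoid method solves the relaxation in polynomial time, with maximum weight matching as the separation oracle.

## 3 Complexity

As in [17], MINTU refers to matching interdiction with unit weights and unit costs. Let $\tau(G_0)$ denote the minimum size of a vertex cover of a graph $G_0$.

**Theorem 2.** *If MINTU on simple graphs has a polynomial time $\alpha$-approximation, then a vertex cover of size at most $(2\alpha-1)\tau(G_0)+1$ can be found in polynomial time in any simple graph $G_0$.*

*Proof.* Let $G_0$ have $n$ vertices. By trying all values we may assume that $\tau=\tau(G_0)$ is known. Put $N=n^3$.

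To construct $G$, replace every vertex of $G_0$ by a *cloud* of $N$ vertices, and every edge by the complete bipartite graph between the two clouds. Join each cloud vertex to a new vertex of degree one by a *pendant edge*. Let $B=(n-\tau)N$.

Take a minimum vertex cover of $G_0$ and delete the pendant edges at all other clouds. The remaining graph has a vertex cover of size $\tau N$. Hence $\nu_B\le\tau N$, and the approximation algorithm returns a set $U$ with $|U|\le B$ and $\nu(G-U)\le\alpha\tau N$.

At least $\tau N$ pendant edges survive in $G-U$. Choose exactly $\tau N$ of them and extend them to a maximal matching $M$ of $G-U$. The number of cloud vertices saturated by $M$ is at most

$$\tau N+2(|M|-\tau N)\le(2\alpha-1)\tau N.$$

Let $C$ consist of the vertices of $G_0$ whose cloud has at most $n^2$ unsaturated vertices. By maximality of $M$, every edge of $G$ between two unsaturated vertices lies in $U$. An edge of $G_0$ with no end in $C$ would therefore imply $|U|>n^4\ge B$. So $C$ is a vertex cover. Finally, $|C|(N-n^2)\le(2\alpha-1)\tau N$, which gives

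$$|C|\le(2\alpha-1)\tau+|C|/n\le(2\alpha-1)\tau+1.\qquad\square$$

Vertex covers of bounded size can be found by enumeration, so the additive term is negligible. Approximating vertex cover within any constant below $\sqrt2$ is NP-hard [5, 9]. Under the Unique Games Conjecture, the same holds for any constant below 2 [10]. This gives the following result.

**Theorem 3.** *On simple graphs, it is NP-hard to approximate MINTU within any constant below $(1+\sqrt2)/2$. Under the Unique Games Conjecture, this holds for any constant below $3/2$.*

The preprint [14] states that vertex cover is NP-hard to approximate within any constant below 2. With that result, the second statement of Theorem 3 needs no conjecture.

The factor $3/2$ is also a lower bound on the integrality gap of the relaxation. Take a clique on $4j$ vertices with edges of cost $4j$, attach a pendant edge of cost 1 to each vertex, and let $B=2j$. Then $\nu_B=3j$. The vector $\varphi$ that is 1 on the clique and $1/2$ on the pendant edges shows $\mathrm{LP}\le2j$.

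## 4 Matching Interdiction with Unit Weights

Throughout this section all edge weights are 1. We use two concave functions on $[0,1]$,

$$f(t)=\min\Big\{\frac{3t}{2},\ t+\frac14,\ 1\Big\},\qquad \kappa(t)=\min\Big\{\frac{3t}{2},\ \frac{5t}{6}+\frac13,\ 1\Big\}.$$

They satisfy $\kappa(t)\le f(t)\le3t/2$, with equality for $t\le1/2$.

We first show that a dual solution without odd sets can be rounded by paying $\kappa(x_v)$ for each vertex $v$. For $x_v>1/2$ this is less than $3x_v/2$, and the saving is then used to remove the odd sets.

### 4.1 Rounding without odd sets

A *plan* is a pair $(b,g)$ with $b\in\{0,\frac12\}^V$ and $g\in[0,1]^V$. It defines a random vector $y$: independently for each vertex, $v$ is *raised* to $y_v=1$ with probability $g_v$, and otherwise $y_v=b_v$. An edge $uv$ is covered exactly if $b_u=b_v=\frac12$ or one of its ends is raised.

The *value* of a plan is the expected total cost of the covered edges. Given vertex prices $\pi_v>0$, its *price* is the expectation of $\sum_v\pi_vy_v$. Prices other than 1 are needed only in Section 5.

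**Lemma 1.** *For every rational $x\in[0,1]^V$, one can compute in polynomial time a plan such that*

*(i) its price is at most $\sum_v\pi_v\kappa(x_v)$;*

*(ii) its value is at least $\sum_{uv\in E}c(uv)\min\{1,x_u+x_v\}$;*

*(iii) $b_v=\frac12$ whenever $x_v\ge\frac12$;*

*(iv) $x_u\le x_v$ implies $b_u\le b_v$ and $g_u\le g_v$.*

*Proof.* To *fix* a vertex means to set $b_v=\frac12$ and $g_v=1$. All its edges are then covered, and we delete the vertex from the graph. First fix all vertices with $x_v\ge4/5$; for these, $\kappa(x_v)=1$. On $[0,4/5]$, the function $\kappa$ agrees with the function $\bar\kappa$ that is linear on $[0,\frac12]$ and on $[\frac12,1]$ and satisfies

$$\bar\kappa(0)=0,\qquad\bar\kappa(\tfrac12)=\tfrac34,\qquad\bar\kappa(1)=\tfrac76 .$$

*Reduction to five classes.* For $\theta\in(0,\frac12)$, let $x^\theta_v$ be 0 if $x_v<\theta$, be 1 if $x_v>1-\theta$, and be $\frac12$ otherwise. For uniformly random $\theta$ we have $\mathbb E[x^\theta_v]=x_v$ and $\mathbb E[\bar\kappa(x^\theta_v)]=\bar\kappa(x_v)$. If $x_u+x_v\ge1$ then always $x_u^\theta+x_v^\theta\ge1$, and the same holds with both inequalities reversed. Hence

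$$\mathbb E[\min\{1,x^\theta_u+x^\theta_v\}]=\min\{1,x_u+x_v\}.$$

There are $O(|V|)$ different vectors $x^\theta$. Among distributions on them, minimize the expectation of $\sum_v\pi_v\bar\kappa(x^\theta_v)$, subject to the expectation of the sum in (ii) being at least its value at $x$. This linear program has two constraints besides nonnegativity. So it has an optimum supported on two thresholds $\theta_1\le\theta_2$, with probabilities $p$ and $1-p$.

Classify the vertices by the pair $(x^{\theta_1}_v,x^{\theta_2}_v)$. Fix those with pair $(1,1)$, which costs less than their charge $\frac76\pi_v$. The other classes are

$$Z:(0,0),\qquad L:(\tfrac12,0),\qquad H:(\tfrac12,\tfrac12),\qquad R:(\tfrac12,1).$$

Let $\ell,h,r$ be the total prices of $L,H,R$, and put

$$m=\ell+h+r,\qquad C_1=\tfrac34m,\qquad C_2=\tfrac34h+r,\qquad\beta=pC_1+(1-p)C_2 .$$

On the remaining graph, let $M_i=\sum_{uv} c(uv)\min\{1,x^{\theta_i}_u+x^{\theta_i}_v\}$. It suffices to find a plan with price at most $\beta+(1-p)r/6$ and value at least $M=pM_1+(1-p)M_2$. The coefficient of $c(e)$ in $M$ depends on the classes of the ends of $e$:

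| $ZZ$ | $ZL$ | $ZH$ | $ZR$ | $LL$ | $LH$ | all others |
|---|---|---|---|---|---|---|
| $0$ | $p/2$ | $1/2$ | $1-p/2$ | $p$ | $(1+p)/2$ | $1$ |

We use two types of plans, both with $b=g=0$ on $Z$.

- $\mathrm I(g_L,g_H,g_R)$ has $b=\frac12$ on $L\cup H\cup R$ and raises the three classes with the indicated probabilities.
- $\mathrm{II}(g_L,g_H)$ fixes $R$, has $b=\frac12$ on $H$ and $b=0$ on $L$, and raises $L$ and $H$ with the indicated probabilities.

Both types always cover the edges in the last column of the table.

*Case 1: $r\ge3\ell$.* The plan $\mathrm I(p/2,\,1/2,\,1-p/2)$ meets every entry of the table. Its price is $\beta+(1-p)\ell/2\le\beta+(1-p)r/6$.

*Case 2: $r<3\ell$ and $\beta\le m/2$.* The second condition is equivalent to

$$h+(2-p)r\le(2-3p)\ell. \tag{3}$$

In particular $p\le2/3$. Take $\mathrm{II}(g_L,g_H)$ with $g_L=p/(2-p)$ and $g_H=(2+p)/4$. Then $p/2\le g_L\le\frac12\le g_H$, and

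$$(1-g_L)^2=\frac{4(1-p)^2}{(2-p)^2}\le1-p,\qquad(1-g_L)(1-g_H)=\frac{1-p}2 .$$

So every entry of the table is met. By (3), the price minus $\beta$ is

$$-\frac{p(2-3p)}{4(2-p)}\,\ell+\frac p8\,h+\frac p4\,r\ \le\ \frac{p}{4(2-p)}\Big(h+(2-p)r-(2-3p)\ell\Big)\ \le\ 0 .$$

*Case 3: $r<3\ell$ and $\beta>m/2$.* Now $C_2<C_1$ and $C_2\le\beta\le C_1$. With $\lambda_0=(M_1-M_2)/(C_1-C_2)$ we have

$$M=M_1-\lambda_0(C_1-\beta)=M_2+\lambda_0(\beta-C_2).$$

Let $\mu$ be the total cost of the edges with exactly one end in $Z$, and let $\lambda=2\mu/m$.

If $\lambda\le\lambda_0$, take $\mathrm I(s,s,s)$ with $s=2\beta/m-1\in[0,\frac12]$. Its price is $\beta$, and its value is

$$M_1-(\tfrac12-s)\mu=M_1-\lambda(C_1-\beta)\ge M .$$

If $\lambda>\lambda_0$, take $\mathrm{II}(s,\frac{1+s}2)$ with $s=(\beta-C_2)/(m-C_2)\in[0,1]$. Its price is $C_2+s(m-C_2)=\beta$. This plan arises from $\mathrm{II}(0,\frac12)$, which has value $M_2$, by giving every vertex outside $Z$ a further independent chance $s$ of being raised. The edges with an end outside $Z$ have total cost

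$$M_1+\mu/2=M_1+\lambda(m-C_1)\ge M_2+\lambda_0(m-C_2).$$

The value of the plan is therefore at least

$$(1-s)M_2+s(M_1+\mu/2)\ge M_2+s\lambda_0(m-C_2)=M .$$

This proves (i) and (ii). All vertices of $Z\cup L$ have $x_v<\frac12$, which gives (iii). The classes $Z,L,H,R$, followed by the vertices fixed before the case analysis, correspond to successive intervals of values of $x_v$. In each of the plans above, $b$ and $g$ are nondecreasing in this order, which gives (iv). $\square$

The next lemma turns a plan into a solution that meets the budget exactly. It is a form of pipage rounding [1] and is proved in the appendix.

**Lemma 2.** *Let $Y_v$, $v\in V$, be independent random variables with explicitly given rational distributions on finite sets of rationals in $[0,W]$. Let every edge $e=uv$ have thresholds $t_{e,u}$ and $t_{e,v}$, and call $e$ hit if $Y_u\ge t_{e,u}$ or $Y_v\ge t_{e,v}$. In polynomial time one can find a realization $y$ of $Y$ such that the total cost of the hit edges is at least its expectation and $\sum_vy_v\le\sum_v\mathbb E[Y_v]+W$.*

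### 4.2 Dissolving one odd set

Fix an integer $k\ge3$. A *state* consists of

- a vector $x\in[0,1]^V$;
- a set $F\subseteq V$ on which $x$ is zero;
- a laminar family $\mathcal S$ of odd sets of size at most $k$, disjoint from $F$, with values $z_S\in(0,1]$.

A vertex is *large* if $x_v\ge\frac12$, and *small* otherwise. It is *safe* if it is large or lies in $F$. Every safe vertex will receive $y_v\ge\frac12$ in the final solution.

The *credit* of an edge $uv$ is 1 if both ends are safe, and $\min\{1,x_u+x_v+z(uv)\}$ otherwise. The credit of the state is the sum of the edge credits, weighted by $c$. The *potential* of the state is

$$P_f=\sum_{v\in V}f(x_v)+\frac{|F|}2+\frac34\sum_{S\in\mathcal S}(|S|-1)\,z_S ,$$

and $P_\kappa$ is defined in the same way with $\kappa$ in place of $f$. For $S\subseteq V$, we write $P_f(S)$ and $P_\kappa(S)$ for the contribution of the vertices and sets contained in $S$.

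Let $S$ be a maximal member of $\mathcal S$, and write $\zeta=z_S$. We *dissolve* $S$ as follows. Any number that would exceed 1 is truncated to 1.

**Rule A.** If $|S|\ge5$ and $S$ has at most two small vertices, add $\zeta$ to $x_v$ for each small $v\in S$, and delete $S$ from $\mathcal S$.

**Rule B.** Otherwise, make the following random choice.

- With probability $1-\zeta$, delete $S$ from $\mathcal S$. Divide by $1-\zeta$ all $x_v$ with $v\in S$ and all $z_{S'}$ with $S'\subsetneq S$.
- With probability $\zeta$, delete $S$ and all its subsets from $\mathcal S$. The large vertices keep their values. Each small vertex $v\in S$ independently gets the value $\frac12$ with probability $a_v/\zeta$, where $a_v=\max\{0,\,2x_v+\zeta-1\}\le\zeta$. Otherwise it gets the value 0 and joins $F$.

Primes denote quantities after the operation.

**Lemma 3.** *Dissolving $S$ yields a state with the following properties.*

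*(i) A large vertex satisfies $x'_v\ge x_v$. A small vertex satisfies $x'_v\ge x_v$ or becomes safe.*

*(ii) A small vertex satisfies $\mathbb E[\min\{x'_v,\frac12\}]\ge x_v$.*

*(iii) The expected credit of an edge with both ends in $S$ is at least its old credit.*

*(iv) If $|S|\ge5$, then $\mathbb E[P'_f(S)]\le P_f(S)$. If $|S|=3$, then $\mathbb E[P'_\kappa(S)]\le P_f(S)$.*

*Proof.* Under Rule A, properties (i) and (ii) are immediate. An edge inside $S$ either has two large ends, or has an end whose value grows by $\zeta$ or reaches 1. This gives (iii). The vertex terms of the potential grow by at most $2\cdot\frac32\zeta\le\frac34(|S|-1)\zeta$, which gives (iv).

Now consider Rule B. By maximality of $S$, no remaining set of $\mathcal S$ contains a vertex that joins $F$, so we obtain a state. Property (i) is clear. A small vertex $v\in S$ satisfies

$$\mathbb E[\min\{x'_v,\tfrac12\}]=\min\Big\{x_v,\frac{1-\zeta}2\Big\}+\frac{a_v}2=x_v ,$$

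which is (ii). In the second branch all vertices of $S$ are safe. An edge $uv$ inside $S$ therefore has expected credit at least

$$\zeta+\min\{1-\zeta,\ x_u+x_v+z(uv)-\zeta\}=\min\{1,\ x_u+x_v+z(uv)\}.$$

An edge with two large ends keeps the credit 1, so (iii) holds.

We turn to (iv). The expected contribution of the proper subsets of $S$ does not increase, and deleting $S$ releases $\frac34(|S|-1)\zeta$. It remains to bound the increase at the vertices.

Let $v\in S$ be small. The second branch contributes $\zeta/2+a_v/4$ to its expected potential. If $a_v=0$, the first branch contributes at most $3x_v/2$. If $a_v>0$, it contributes at most $x_v+(1-\zeta)/4$, because $f(t)\le t+\frac14$. In both cases the sum is at most $3x_v/2+\zeta/2$. Thus a small vertex causes an expected increase of at most $\zeta/2$. Since $\kappa\le f$, this remains true if the new state is measured with $\kappa$.

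Let $v\in S$ be large, and write $t=x_v$. If $t\ge3/4$, then $f(t)=1$ and there is no increase. So assume $\frac12\le t<\frac34$, and put $\bar\zeta=\min\{\zeta,1-t\}$. Then

$$\mathbb E[x'_v-t]=\min\{\zeta t,\ (1-\zeta)(1-t)\}\le\bar\zeta t. \tag{4}$$

Suppose that $|S|\ge5$. The slope of $f$ on $[\frac12,1]$ is at most 1, so by (4) a large vertex causes an expected increase of at most $3\zeta/4$. As Rule A does not apply, $S$ has at least three small vertices. The total increase is therefore at most $\frac34|S|\zeta-3\cdot\frac14\zeta=\frac34(|S|-1)\zeta$.

Suppose that $|S|=3$. It suffices to show $\mathbb E[\kappa(x'_v)]\le f(t)+\zeta/2$. The slope of $\kappa$ on $[\frac12,1]$ is at most $5/6$, and $f(t)-\kappa(t)=(t-\frac12)/6$. By (4),

$$\mathbb E[\kappa(x'_v)]-f(t)-\frac\zeta2\ \le\ \frac16\Big(\bar\zeta\,(5t-3)-\big(t-\tfrac12\big)\Big).$$

For $t\le3/5$, the right-hand side is nonpositive. For $t>3/5$, the expression in parentheses is at most

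$$(1-t)(5t-3)-\big(t-\tfrac12\big)=-5\big(t-\tfrac7{10}\big)^2-\tfrac1{20}<0.\qquad\square$$

### 4.3 Dissolving all odd sets

Lemma 3 controls credit and potential only in expectation. We now make the choices deterministically, without letting the credit fall below $T$.

**Lemma 4.** *Let $k$ be fixed. Given a state with credit at least $T$ and potential $P_f$, one can compute in polynomial time a state with $\mathcal S=\emptyset$, credit at least $T$, and $\kappa$-potential at most $P_f+k^3$.*

*Proof.* We work in rounds. As long as $\mathcal S$ contains a set of size at least 5, a round dissolves all maximal sets of size at least 5. Afterwards only disjoint triples remain, and a last round dissolves them. The maximum size of a set decreases in each round, so there are at most $k$ rounds.

We measure the potential with $f$, except after the last round, where we use $\kappa$. It suffices to show that each round can keep the credit at least $T$ while increasing the potential by at most $k^2$.

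The sets dissolved in one round are disjoint. We bound the new credit of each edge $uv$ from below as follows.

1. If $uv$ lies inside a set dissolved in this round, we use its new credit.
2. If $uv$ lies in no member of $\mathcal S$, both ends are small, and they are not both safe, we use $\min\{x'_u,\frac12\}+\min\{x'_v,\frac12\}$. The old credit of such an edge is $x_u+x_v$.
3. For any other edge, we use its old credit.

To justify the third bound, note that such an edge is of one of three kinds. It may lie inside a maximal set that is not dissolved, in which case its credit is unchanged. It may have two safe ends, and these remain safe. Otherwise it has $z(uv)=0$ and joins a large vertex to one that is not safe. Then Lemma 3(i) shows that its credit cannot decrease.

Let $\Gamma$ be the sum of these lower bounds, weighted by $c$. By Lemma 3, we have $\mathbb E[\Gamma]\ge T$, and the expected potential does not increase. Moreover, $\Gamma$ and the new potential are each a constant plus one term for every dissolved set, and that term depends only on the outcome for its set. Each set has at most $2^k+1$ outcomes.

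Consider the linear program that chooses a distribution on the outcomes of each set so as to minimize the expected potential, subject to $\mathbb E[\Gamma]\ge T$. Besides nonnegativity, it has one equation per set and one further inequality. In a basic optimal solution, all sets but at most one therefore have a deterministic outcome.

For the exceptional set $S$, choose the outcome with the largest contribution to $\Gamma$. Then $\Gamma\ge T$. The contribution of $S$ to the potential always lies in $[0,k^2]$: it comes from at most $k$ vertices, each contributing at most 1, and at most $k-1$ laminar sets, each contributing at most $k-1$. Hence the potential increases by at most $k^2$. $\square$

### 4.4 Putting everything together

**Theorem 4.** *For unit edge weights and every fixed $k\ge3$, one can compute in polynomial time an interdiction set $U$ with*

$$\nu(G-U)\le\frac32\Big(1+\frac1k\Big)\mathrm{LP}+k^3+1 .$$

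*Proof.* Let $\varphi$ be an optimal solution of the relaxation, and compute a laminar minimizer $(x,z)$ for $\varphi$ by Theorem 1. For every set $S$ with $|S|>k$, add $z_S/2$ to $x_v$ for all $v\in S$ and delete $S$. This preserves the dual constraints and multiplies (2) by at most $1+1/k$. Truncate all values at 1 and let $F=\emptyset$. The result is a state with credit at least $T$. Since $f(t)\le3t/2$, its potential is at most $\frac32(1+\frac1k)\mathrm{LP}$.

Apply Lemma 4, and let $(x,F)$ be the resulting state. Apply Lemma 1, with unit prices, to $x$ and to the edges that do not have two safe ends. Then apply Lemma 2 to the resulting plan with $W=1$. Here an edge $uv$ has thresholds 0 if $b_u=b_v=\frac12$, and thresholds 1 otherwise, so that the hit edges are exactly the covered edges. In the vector $y$ obtained in this way, replace $y_v$ by $\max\{y_v,\frac12\}$ for all $v\in F$.

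By Lemma 1(iii), all safe vertices now have $y_v\ge\frac12$, so the edges with two safe ends are covered. Among the other edges, those covered have total cost at least the total credit of these edges. Hence the covered edges have total cost at least $T$. Furthermore,

$$\sum_vy_v\le\sum_v\kappa(x_v)+1+\frac{|F|}2=P_\kappa+1 .$$

The theorem follows from (1) and the bound in Lemma 4. $\square$

Together with the example at the end of Section 3, this shows that the asymptotic integrality gap of the relaxation is exactly $3/2$. Removing the additive term gives the main result.

**Theorem 5.** *For every fixed $\varepsilon>0$, matching interdiction with unit edge weights and arbitrary interdiction costs has a deterministic polynomial time $(3/2+\varepsilon)$-approximation on general graphs.*

*Proof.* Let $k\ge\max\{3,3/\varepsilon\}$. If $\nu_B>k^4$, Theorem 4 gives a ratio of at most $\frac32+\frac3k$.

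Suppose that $\nu_B\le k^4$. By Theorem 1, the edges left by an optimal interdiction set admit a $0/1$ dual solution of value $\nu_B$. Its vertices and odd sets have total size at most $3k^4$. Enumerate all $0/1$ pairs $(x,z)$ of this size. For each pair, remove the edges with $x_u+x_v+z(uv)=0$ if the budget allows it. The best interdiction set found in this way is optimal.

We run both procedures and return the better solution. $\square$

## 5 Matching Interdiction with Arbitrary Weights

For arbitrary weights, we replace the dual solution by one derived from the greedy matching, and apply Lemma 1 to a layered copy of the graph.

**Theorem 6.** *Matching interdiction with arbitrary weights and costs has a deterministic polynomial time 3-approximation on general graphs.*

*Proof.* Let $U^*$ be an optimal interdiction set. Build a matching of $G-U^*$ greedily, in order of nonincreasing weight. Let $d_v$ be the weight of the matching edge at $v$, or 0 if there is none. Then $\sum_vd_v\le2\nu_B$, and every edge $e$ of $G-U^*$ has an end $v$ with $d_v\ge w(e)$.

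Guess the first edge of this matching by trying all edges, and let $W$ be its weight. Set $y_v=W$ at its two ends. Let $T'$ be $T$ minus the cost of the edges of weight at most $W$ that are incident with these two vertices. Let $G'$ be obtained from $G$ by deleting the two vertices and all edges heavier than $W$.

Let $t_1<\dots<t_s$ be the edge weights in $G'$, and put $t_0=0$. The *layered graph* has vertices $(v,i)$ for $v\in V(G')$ and $1\le i\le s$, with prices $t_i-t_{i-1}$. An edge $uv$ of weight $t_i$ becomes an edge of the same cost between $(u,i)$ and $(v,i)$. By linear programming, minimize $\sum_{v,i}(t_i-t_{i-1})x_{v,i}$ subject to $1\ge x_{v,1}\ge\dots\ge x_{v,s}\ge0$ for all $v$, and

$$\sum_{i}\ \sum_{uv\in E(G'):\ w(uv)=t_i}c(uv)\min\{1,x_{u,i}+x_{v,i}\}\ge T' .$$

For the correct guess, the $0/1$ vector with $x_{v,i}=1$ exactly when $d_v\ge t_i$ is feasible. The optimum is therefore at most $2\nu_B-2W$. Lemma 1 gives a plan on the layered graph with value at least $T'$ and price at most $3\nu_B-3W$. By Lemma 1(iv), both $b_{v,i}$ and $g_{v,i}$ are nonincreasing in $i$.

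Choose $\xi_v\in[0,1]$ uniformly and independently for the vertices of $G'$, and raise $(v,i)$ if $\xi_v<g_{v,i}$. The two ends of each layered edge are still raised independently, so the value and price of the plan are unchanged. Let $y_{v,i}$ be the resulting values, and put

$$Y_v=\sum_i(t_i-t_{i-1})\,y_{v,i}\in[0,W].$$

If $(v,i)$ is raised, then so are all lower layers of $v$, and $Y_v\ge t_i$. Similarly, $b_{v,i}=\frac12$ implies $Y_v\ge t_i/2$. Thus $Y$ covers an edge of $G'$ whenever the corresponding layered edge is covered.

The variable $Y_v$ increases strictly with the number of raised layers. So the event that $(v,i)$ is raised has the form $Y_v\ge t$ for some $t$. Giving thresholds 0 to the edges already covered by $b$, we can apply Lemma 2. It yields values of sum at most $3\nu_B-2W$ that cover edges of $G'$ of total cost at least $T'$.

Together with the two guessed vertices, we obtain a vector of sum at most $3\nu_B$ that covers edges of total cost at least $T$. We conclude by (1), returning the best solution over all guesses. $\square$

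## 6 Conclusions

Matching interdiction with unit weights can be approximated within $3/2+\varepsilon$ on all graphs and for all interdiction costs. Any smaller constant than $3/2$, even for simple graphs with unit costs, would beat the factor 2 for vertex cover. The natural linear relaxation is strong enough to reach this threshold.

For arbitrary weights we obtained the ratio 3, and the exact threshold in general graphs is left open. A factor 2 of this ratio is lost to the greedy matching. A weighted version of Lemma 3 would allow the rounding to start from Edmonds' dual instead. It would also be interesting to know whether the $\varepsilon$ in Theorem 5 can be removed.

## Appendix

*Proof of Lemma 2.* Suppose that two variables $Y_u$ and $Y_v$ are not constant. Choose values $a<a'$ in the support of $Y_u$ and values $d<d'$ in the support of $Y_v$. For a real parameter $s$, move probability $s/(a'-a)$ from $a$ to $a'$, and probability $s/(d'-d)$ from $d'$ to $d$. The sum $\sum_w\mathbb E[Y_w]$ does not depend on $s$. The admissible parameters form a bounded closed interval with 0 in its interior.

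For an edge $e$ between $u$ and $v$, the probability of not being hit is

$$\Pr[Y_u<t_{e,u}]\cdot\Pr[Y_v<t_{e,v}].$$

The first factor is affine and nonincreasing in $s$, and the second is affine and nondecreasing. Their product is concave. For all other edges, the probability of being hit is affine in $s$.

The expected cost of the hit edges is therefore convex in $s$. At one endpoint of the interval it is at least its value at 0. Move to this endpoint, which removes a value from one of the two supports.

Each step increases the encoding length of the probabilities, written over a common denominator, by at most an additive polynomial in the input size. After polynomially many steps, at most one variable is not constant. Give this variable the largest value in its support. This does not decrease the probability that any edge is hit, and it increases the expected sum by at most $W$. $\square$
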